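# The Exact Depth of Coinductive Derivations for Regular Expressions Modulo Bisimilarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milner (1984) proposed a proof system Mil for bisimilarity of regular expressions, consisting of an equational part Mil⁻ and a fixed-point rule. Grabmayer (2021) showed that Mil has the same theorems as two systems, cMil and CLC, in which circular proofs of a restricted graph shape are stacked on top of each other. He asked whether the depth of such derivations can be bounded, and in 2022 he showed that the three systems are complete.

We determine the optimal bounds. Every valid equation has a derivation of depth at most 2 in cMil, and of depth at most 3 in CLC. Neither number can be lowered, even if there is only one action. Our argument does not presuppose completeness. For Milner's own system there is no constant bound: at star height $m\ge2$, the nesting depth of the fixed-point rule that is needed in the worst case lies between $m-1$ and $2m$.

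## 1 Introduction

In the process semantics of Milner [9], a regular expression, then called a star expression, denotes a finite process graph up to bisimilarity. Milner's proof system Mil for this semantics is derived from Salomaa's system for language equality [10]. It extends a list Mil⁻ of equational axioms by the rule RSP\*, which infers $e=f^*\cdot g$ from $e=f\cdot e+g$ if $f$ cannot terminate immediately.

Grabmayer [5, 7] replaced this rule by *LLEE-witnessed coinductive proofs*. Such a proof is a process graph with well-nested loops, together with two provable solutions of it. The solution conditions may use equations obtained from earlier coinductive proofs. His system cMil combines such proofs with equational reasoning, and his system CLC uses them alone. The main theorem of [5] says that Mil, cMil and CLC derive the same equations.

That theorem turns every instance of RSP\* into a coinductive proof of its own, and so gives no bound on how deeply these proofs are nested. The conclusion of [5] asks for a normal form of bounded depth. It also observes that CLC-depth 2 suffices for 1-free expressions, by the completeness proof of Grabmayer and Fokkink [8]. Later, Grabmayer [6] established completeness of Mil by a 'crystallization' procedure. Some constant bound may well be extractable from that procedure, but we know of no statement of one, and of no lower bound beyond the first level.

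We answer the question with the exact constants. **Every valid equation has a cMil-derivation of depth at most 2, and a CLC-derivation of depth at most 3** (Theorem 4.5). In the normal form, a first layer of coinductive proofs over Mil⁻ supplies auxiliary equations. Two further coinductive proofs then link the two sides to a common expression. The argument is short, and independent of crystallization.

Our main result is that **both bounds are optimal, over every nonempty set of actions** (Theorem 6.7). In particular, the bound for 1-free expressions fails in general, and Mil⁻ stays incomplete when all equations with an LLEE-witnessed coinductive proof over Mil⁻ are added to it.

Finally we show that **the nesting depth of RSP\* in Mil cannot be bounded**. In the worst case it grows linearly with star height, even for equations that have a single coinductive proof (Theorem 7.3). So the systems that [5] shows to be equivalent differ sharply in depth.

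Several tools come from earlier work. We use Glushkov's position graphs [4]. The gates and cuts of Lemma 4.1 adapt the analysis of one-unambiguous languages by Brüggemann-Klein and Wood [2]. Linking two expressions through a solution of their bisimulation collapse is the strategy of [8, 6]. The two overlapping parts in Lemma 4.2, and the graph in Section 5, are modelled on the twin-crystals of [6]. Identities obtained from permutation automata, as in Section 7, go back to Conway [3].

## 2 Milner's proof system, its coinductive versions, and depth

Here we recall the systems of [5], and define the measure that we study.

*Star expressions* are built from $0$, $1$ and actions by $+$, $\cdot$ and ${}^*$. We write $L(e)$ for the language of $e$, and $e{\downarrow}$ ('$e$ terminates') if $L(e)$ contains the empty word. Transitions are given by partial derivatives [1]:

- $a\xrightarrow{a}1$;
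- if $e\xrightarrow{a}e'$, then $e+f\xrightarrow{a}e'$, $\;f+e\xrightarrow{a}e'$, $\;ef\xrightarrow{a}e'f$ and $e^*\xrightarrow{a}e'e^*$;
- if $e\xrightarrow{a}e'$ and $f{\downarrow}$, then $fe\xrightarrow{a}e'$.

A *$w$-derivative* is the end of a sequence of transitions with word $w$. An equation is *valid* if its sides are related by a bisimulation that respects termination.

The system Mil⁻ is equational logic with the axioms that $+$ is associative, commutative and idempotent with unit $0$, that $\cdot$ is associative with unit $1$, and
$$(e+f)g=eg+fg,\qquad 0e=0,\qquad e^*=1+ee^*,\qquad e^*=(1+e)^*.$$
We write $\doteq$ for provability in Mil⁻. Adding RSP\* gives Mil, which is sound [9]. A *theory* $\mathcal S$ is an extension of Mil⁻ by a set of equations, and $=_{\mathcal S}$ denotes provability in it.

A *1-chart* is a finite rooted transition system with a termination predicate, in which transitions are labelled by actions or by the empty step $1$. It is *weakly guarded* if it has no cycle of 1-transitions. An *$\mathcal S$-provable solution* assigns expressions $s(v)$ to the vertices so that
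$$s(v)=_{\mathcal S}o(v)+\sum_{v\xrightarrow{\alpha}v'}\alpha\cdot s(v'),$$
where $o(v)$ is $1$ if $v$ terminates, and $0$ otherwise.

A set of transitions from $v$, called *entries*, generates a sub-1-chart by following all paths until they reach $v$ again. This is a *loop sub-1-chart* if it has an infinite path, all its infinite paths return to $v$, and none of its vertices other than $v$ terminates. To *eliminate* it, one removes the entries and whatever becomes unreachable. A 1-chart has *LEE* if repeated eliminations can remove all infinite paths. It has *LLEE* if this is possible without taking entries from the body of a previously eliminated loop.

An *LLEE-witnessed coinductive proof of $e=f$ over $\mathcal S$* is a weakly guarded 1-chart with LLEE, together with two $\mathcal S$-provable solutions that have the values $e$ and $f$ at the root. From now on we just say *coinductive proof*. The rule LCoProof infers $e=f$ from finitely many equations $\Gamma$ and a coinductive proof of $e=f$ over Mil⁻ $+\,\Gamma$. The system cMil is Mil⁻ with this rule. The system CLC has this rule only.

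**Definition 2.1.** The *depth* of a derivation in cMil or CLC is the largest number of instances of LCoProof on a branch. In Mil we count instances of RSP\* instead.

We define two increasing chains of theories by $\mathsf C_0=\mathsf R_0=\text{Mil}^-$ and
$$\begin{aligned}
\mathsf C_{n+1}&=\text{Mil}^-+\{\,e=f\mid e=f\text{ has a coinductive proof over }\mathsf C_n\,\},\\
\mathsf R_{n+1}&=\text{Mil}^-+\{\,h=f^*g\mid h=_{\mathsf R_n}fh+g\text{ and not }f{\downarrow}\,\}.
\end{aligned}$$
A coinductive proof uses only finitely many axioms. Hence induction on $n$ gives the following.

**Lemma 2.2.** *An equation is derivable*

1. *in cMil with depth at most $n$ if and only if it is provable in $\mathsf C_n$;*
2. *in CLC with depth at most $n+1$ if and only if it has a coinductive proof over $\mathsf C_n$;*
3. *in Mil with depth at most $n$ if and only if it is provable in $\mathsf R_n$.*

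## 3 Nested graphs, and their provable solutions

In this section we replace 1-charts by graphs that carry their labels on the vertices. Proofs that are routine inductions are given in the Appendix.

A *graph* is a finite set $V$ with successor sets $\mathrm{suc}(v)\subseteq V\cup\{\checkmark\}$. A vertex is *final* if $\checkmark\in\mathrm{suc}(v)$. *Edges* are successor pairs of vertices. The induced subgraph $G|W$ retains the successors in $W\cup\{\checkmark\}$. A set of vertices is *cyclic* if it induces a strongly connected subgraph with at least one edge. A *bottom component* is a strongly connected component that no edge leaves.

For sets $X,Y$, let $X[Y]$ be $(X\setminus\{\checkmark\})\cup Y$ if $\checkmark\in X$, and $X$ otherwise.

**Definition 3.1** (nested graphs). *Nested graphs* are built from the empty graph, and from single vertices with successor set $\{\checkmark\}$, by two operations.

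- The *chain* $G\rhd_XG'$, for $X\subseteq V_{G'}\cup\{\checkmark\}$, is the disjoint union in which $\mathrm{suc}(v)$ is replaced by $\mathrm{suc}(v)[X]$ for all $v\in V_G$.
- The *loop* $G[X]$, for $X\subseteq V_G\cup\{\checkmark\}$, replaces every $\mathrm{suc}(v)$ by $\mathrm{suc}(v)[X]$. Its *body* is $G$.

A nested graph $N$ comes with a fixed construction, whose subterms are its *blocks*. We compare blocks by the size of their constructions. The *loop depth* of $N$ is the nesting depth of loops in its construction. Composing the substitutions above a block $B$ gives a set $H_B$ with
$$\mathrm{suc}_N(p)=\mathrm{suc}_B(p)[H_B]\qquad\text{for all }p\in V_B.\tag{3.1}$$

**Lemma 3.2.** *Induced subgraphs of nested graphs are nested, with no greater loop depth. Deleting all edges from final vertices into a given set $E$ of vertices also preserves nestedness.*

*Proof.* For the first statement, restrict all blocks and all sets $X$. For the second, use induction. If $\checkmark\in X$ in the last operation, perform the deletion in its arguments, and replace $X$ by $X\setminus E$. Otherwise leave a loop unchanged, and treat only the right argument of a chain. ∎

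**Lemma 3.3.** *Let $N$ be nested.*

1. *Let $K$ be cyclic. The smallest block in which $K$ is cyclic is a loop $B[X]$, the* owner *of $K$. The set $K$ contains a final vertex of $B$, and a vertex $y\in X$. In particular $y\in H_B$.*
2. *Let $\mathcal K$ be a nonempty family of cyclic sets. There are $K\in\mathcal K$ and $y\in K$ with the following property: for every path from $K$ to a set $K'\in\mathcal K$, the path or $K'$ contains a predecessor of $y$.*

*Proof.* (1) A cyclic set of a chain is cyclic in one of the two arguments. So the smallest block is a loop, and this loop adds an edge within $K$.

(2) Choose $K\in\mathcal K$ with a smallest owner $B[X]$, and take $y$ from (1). Suppose that neither the path nor $K'$ contains a predecessor of $y$. Then neither contains a final vertex of $B$. By (3.1), both lie in $B$, and $K'$ is cyclic in $B$. So $K'$ has a smaller owner, a contradiction. ∎

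**Definition 3.4** (solutions). A *labelling* $\ell$ assigns to each vertex an expression that does not terminate. Unless we say otherwise, labels are actions. For a family $x$ of expressions we put $x_\checkmark=1$ and $x(X)=\sum_{v\in X}x_v$. We call $x$ an *$\mathcal S$-solution* if
$$x_v=_{\mathcal S}\ell(v)\cdot x(\mathrm{suc}(v))\qquad\text{for all }v.$$
A *pointed graph* $(G,Z)$ has an initial set $Z\subseteq V\cup\{\checkmark\}$. An expression $e$ is an *$\mathcal S$-value* of it if $e=_{\mathcal S}x(Z)$ for some $\mathcal S$-solution $x$.

A *$w$-path from $Z$* starts in $Z$ and has the sequence of labels $w$. A *$w$-path after $p$* is a $w$-path from $\mathrm{suc}(p)$. If $w$ is empty, we say that it ends at $p$.

The regular operations act on pointed graphs by
$$\begin{aligned}
(G,Z)+(G',Z')&=(G\rhd_{\{\checkmark\}}G',\ Z\cup Z'),\\
(G,Z)\cdot(G',Z')&=(G\rhd_{Z'}G',\ Z[Z']),\\
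(G,Z)^*&=(G[Z\cup\{\checkmark\}],\ Z\cup\{\checkmark\}).
\end{aligned}$$
Interpret $0$ and $1$ by the empty graph with initial sets $\varnothing$ and $\{\checkmark\}$, and an action by a single initial and final vertex. This defines the *position graph* $P(e)$. Its vertices are the occurrences of actions in $e$, and its blocks are the occurrences of subexpressions. Its paths from the initial set to $\checkmark$ spell $L(e)$.

The *continuation* $\mathrm{cont}_e(p)$ of a position is obtained by starting with $1$ and walking from $p$ to the root of $e$. We multiply on the right by $g$ when leaving the left factor of $fg$, and by $f^*$ when leaving the body of $f^*$.

**Lemma 3.5.**

1. *Sums, products and stars of $\mathcal S$-values are $\mathcal S$-values of the corresponding pointed graphs. In particular, $P(e)$ has a* standard *Mil⁻-solution $x^e$ with value $e$. It satisfies $x^e_p\doteq\ell(p)\,\mathrm{cont}_e(p)$ and $x^e(\mathrm{suc}(p))\doteq\mathrm{cont}_e(p)$. If $p$ lies in the subexpression $f$, then $x^e_p\doteq x^f_p\cdot x^e(H_f)$.*
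2. *A nested graph has a Mil⁻-solution for every labelling. If its loop depth is at most $m$, then any two $\mathsf R_n$-solutions are provably equal in $\mathsf R_{n+m}$.*
3. *Every expression is Mil⁻-equal to one whose positions are all reachable from the initial set.*

**Proposition 3.6.** *An equation $e=f$ has a coinductive proof over $\mathcal S$ if and only if $e$ and $f$ are $\mathcal S$-values of one pointed nested graph. The 'if' direction holds for arbitrary labellings.*

The proof produces LLEE-witnesses whose entries are all proper actions, and its converse direction uses only LEE. Our results therefore do not depend on which of these variants of coinductive proof is adopted.

**Lemma 3.7.** *For $\mathcal S=\mathsf C_n$ and $\mathcal S=\mathsf R_n$, the relation $=_{\mathcal S}$ is a bisimulation. Consequently, let $x$ be an $\mathcal S$-solution, let $e=_{\mathcal S}x(Z)$, and let $w$ be nonempty. Up to $=_{\mathcal S}$, the $w$-derivatives of $e$ are exactly the expressions $x(\mathrm{suc}(p))$ where $p$ ends a $w$-path from $Z$.*

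We will also relabel occurrences of actions according to their continuations. Let $\theta(a,\kappa)$ be an expression that depends only on the action $a$ and on the $\doteq$-class of the expression $\kappa$. Define $e^{\langle\kappa\rangle}$ by $0^{\langle\kappa\rangle}=0$, $1^{\langle\kappa\rangle}=1$, $a^{\langle\kappa\rangle}=\theta(a,\kappa)$, and
$$(e+f)^{\langle\kappa\rangle}=e^{\langle\kappa\rangle}+f^{\langle\kappa\rangle},\qquad
(ef)^{\langle\kappa\rangle}=e^{\langle f\kappa\rangle}f^{\langle\kappa\rangle},\qquad
(e^*)^{\langle\kappa\rangle}=\bigl(e^{\langle e^*\kappa\rangle}\bigr)^*.$$

**Lemma 3.8.** *If $e\doteq f$, then $e^{\langle\kappa\rangle}\doteq f^{\langle\kappa\rangle}$. If $\theta$ is invariant under bisimilarity, and takes only actions and $0$ as values, then relabelling also preserves provability in $\mathsf C_n$ and in $\mathsf R_n$, and the existence of a coinductive proof over $\mathsf C_n$.*

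## 4 From valid equations to derivations of bounded depth

In this section we solve the bisimulation collapse of a position graph in the theory $\mathsf C_1$. The upper bounds follow from this.

A *covering* $\varphi\colon N\to G$ is a surjection on vertices with $\varphi(\mathrm{suc}(p))=\mathrm{suc}(\varphi(p))$, where $\varphi(\checkmark)=\checkmark$. We call $G$ a *quotient* if a nested graph covers it. Paths lift along coverings, and labellings and solutions pull back. Induced subgraphs of quotients are quotients. If $M$ is cyclic in $G$, then every bottom component of $N|\varphi^{-1}(M)$ is cyclic, and maps onto $M$.

A graph is *normed* if every vertex can reach a final vertex.

**Lemma 4.1.** *A normed quotient has a Mil⁻-solution for every labelling.*

*Proof.* Let $\varphi\colon N\to G$ be a covering with $N$ nested. We use induction on the number of edges of $G$, and define $x$ on one strongly connected component at a time, successors first. On a component $\{v\}$ without an edge, put $x_v=\ell(v)\,x(\mathrm{suc}(v))$.

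Let $M$ be a cyclic component. Choose a bottom component $K$ of $N|\varphi^{-1}(M)$. Let $B$ be the body of its owner, and let $y\in K\cap H_B$. We claim that
$$\mathrm{suc}_B(p)\subseteq K\cup\{\checkmark\}\qquad\text{for all }p\in K.$$
Let $r$ be a vertex in $\mathrm{suc}_B(p)$. Since $N$ is normed, $r$ reaches a final vertex of $B$, and hence $y$. So $\varphi(r)$ is reachable from $M$ and reaches $M$. Therefore $\varphi(r)\in M$, and $r\in K$.

Put $H=\varphi(H_B)$, $E=H\cap M$ and $X=H\setminus M$. By the claim, for $p\in K$ the set $\mathrm{suc}(\varphi(p))\setminus M$ is $X$ if $p$ is final in $B$, and is empty otherwise. Normedness gives $X\ne\varnothing$. Call $v\in M$ a *gate* if $\mathrm{suc}(v)\not\subseteq M$. Then $p\in K$ is final in $B$ exactly if $\varphi(p)$ is a gate. Every gate has all of $H$ among its successors.

Define a graph $G'$ on $M$ by replacing the successor set of each gate $v$ by $(\mathrm{suc}(v)\setminus H)\cup\{\checkmark\}$. It is covered by $B|K$ with the edges from final vertices into $\varphi^{-1}(E)$ deleted, so it is a quotient by Lemma 3.2. It is normed, because a shortest path to a gate survives. It has fewer edges than $G$, because $\varphi(y)\in E$.

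Let $u$ be a Mil⁻-solution of $G'$, and put
$$h=u(E)^*\cdot x(X),\qquad x_v=u_v\cdot h\quad(v\in M).$$
Then $x(H)\doteq u(E)\,h+x(X)\doteq h$. Multiplying the equations of $G'$ by $h$ therefore gives the equations of $G$ on $M$. ∎

Without termination we cannot recognize gates in this way. Instead we split the graph into two normed parts, which may overlap.

**Lemma 4.2.** *Let $G$ be strongly connected, with at least two vertices and without final vertices. Let $\varphi\colon N\to G$ be a covering with $N$ nested. Then $N$ has blocks $B_1,B_2$ such that $L_i=\varphi(V_{B_i})$ and $X_i=\varphi(H_{B_i})\setminus L_i$ satisfy:*

1. *$L_1$ and $L_2$ are proper subsets of $V_G$ with union $V_G$.*
2. *$X_i\neq\varnothing$. For $p\in V_{B_i}$, the set $\mathrm{suc}(\varphi(p))\setminus L_i$ is $X_i$ if $p$ is final in $B_i$, and is empty otherwise.*
3. *The graph $G_i$ on $L_i$, obtained by replacing $X_i$ by $\checkmark$ in the successor sets, is a normed quotient.*

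*Proof.* Take a smallest block that maps onto $V_G$. It has at least two vertices. It is not a loop, since a loop has the same vertices as its body. So it is a chain of two blocks $B_1,B_2$, and (1) holds.

Statement (2) follows from (3.1) and strong connectivity, and so does normedness of $G_i$. Finally, $G_i$ is covered by $B_i[Y_i]$, where $Y_i=\{\checkmark\}\cup\{p\in V_{B_i}\mid\varphi(p)\in\varphi(H_{B_i})\}$. ∎

Call $e$ *absorbing* if $e\cdot0\doteq e$. Then $eg\doteq e$ for all $g$. If $x$ is absorbing on a set $D$ of vertices, then the successors in $D$ can be moved into the labels:
$$\ell(v)\,x(\mathrm{suc}(v))\;\doteq\;\bigl(\ell(v)\,(1+x(\mathrm{suc}(v)\cap D))\bigr)\cdot x(\mathrm{suc}(v)\setminus D).\tag{4.1}$$

Call an equation *$m$-simple* if its sides are Mil⁻-values of one pointed nested graph of loop depth at most $m$, under an arbitrary labelling. Such an equation has a coinductive proof over Mil⁻ by Proposition 3.6. It is also provable in $\mathsf R_m$, by Lemma 3.5(2).

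**Lemma 4.3.** *Let $G$ be strongly connected and without final vertices, and let it be covered by a nested graph of loop depth at most $m$. For every labelling, $G$ has an absorbing solution over Mil⁻ plus finitely many $m$-simple equations.*

*Proof.* For a single vertex $v$, take $\ell(v)^*\cdot0$ if it has an edge, and $\ell(v)\cdot0$ if not.

Otherwise apply Lemma 4.2, and let $u^i$ solve $G_i$ by Lemma 4.1. As $X_1\subseteq L_2$ and $X_2\subseteq L_1$, we can put
$$\xi_1=\bigl(u^2(X_1)\,u^1(X_2)\bigr)^*\cdot0,\qquad \xi_2=u^1(X_2)\,\xi_1.$$
Then $\xi_1\doteq u^2(X_1)\,\xi_2$. Let $x^i_v=u^i_v\,\xi_i$ for $v\in L_i$, and $x^i_v=x^{3-i}_v$ for $v\notin L_i$. All these expressions are absorbing, and $x^i(X_i)\doteq\xi_i$. Hence $x^i$ satisfies, in Mil⁻, the equations of $G$ at the vertices of $L_i$.

The families $x^1$ and $x^2$ agree outside $W=L_1\cap L_2$. By (4.1), they are Mil⁻-solutions of $G|W$ for one and the same labelling. Pulling them back to $N|\varphi^{-1}(W)$ shows that the equations $x^1_v=x^2_v$, for $v\in W$, are $m$-simple. With these equations, $x^1$ solves all of $G$. ∎

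**Proposition 4.4.** *A labelled graph that is covered by a nested graph of loop depth at most $m$ has a solution over Mil⁻ plus finitely many $m$-simple equations.*

*Proof.* Let $D$ consist of the vertices that cannot reach a final vertex. Solve the strongly connected components within $D$ by Lemma 4.3, successors first. Each time, move the successors already treated into the labels by (4.1). The remaining vertices induce a normed quotient. Solve it by (4.1) and Lemma 4.1. ∎

**Theorem 4.5** (normal form). *For every valid equation $e=f$ there are an expression $g$ and a finite set $\Gamma$ of equations such that:*

- *every equation in $\Gamma$ has a coinductive proof over Mil⁻;*
- *$e=g$ and $f=g$ have coinductive proofs over Mil⁻ $+\,\Gamma$.*

*Hence $e=f$ is derivable with depth at most 2 in cMil, and with depth at most 3 in CLC. If $e$ and $f$ have star height at most $m$, it is also derivable with depth at most $2m$ in Mil.*

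*Proof.* In $P(e+f)$, identify positions that have equal labels and bisimilar continuations. By Lemma 3.5(1), this is a covering, and the initial sets $Z_e$ and $Z_f$ have the same image under it.

Solve the quotient by Proposition 4.4, with additional equations $\Gamma$. Let $x$ be the pullback of this solution, and put $g=x(Z_e)$. Then $g\doteq x(Z_f)$. Proposition 3.6, applied to $x$ and the standard solution, gives coinductive proofs of $e=g$ and $f=g$.

In cMil we finish by symmetry and transitivity. In CLC we use one more coinductive proof, since $e$ and $f$ are both values of $P(e)$ over Mil⁻ $+\,\{e=g,f=g\}$.

Finally, $P(e+f)$ has loop depth at most $m$, so $x$ is an $\mathsf R_m$-solution. By Lemma 3.5(2), it equals the standard solution in $\mathsf R_{2m}$. ∎

## 5 A graph without a Mil⁻-provable solution

The lower bound starts from a graph for which the additional equations of Lemma 4.3 cannot be avoided.

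Let $\mathsf S$ have the vertex set $V=\{a,a',b,c,c',d,k\}$, with each vertex labelled by itself. Put $\mathsf X=\{a,b,c\}$ and $\mathsf Y=\{a,c,d\}$. The successor sets are:

| $v$ | $a$ | $a'$ | $d$ | $c$ | $c'$ | $b$ | $k$ |
|---|---|---|---|---|---|---|---|
| $\mathrm{suc}(v)$ | $\{a',k\}$ | $\mathsf X$ | $\mathsf X\cup\{k\}$ | $\{c',k\}$ | $\mathsf Y$ | $\mathsf Y\cup\{k\}$ | $\mathsf X\cup\mathsf Y\cup\{k\}$ |

The graph is strongly connected. It is symmetric under the simultaneous exchange of $a,a',b$ with $c,c',d$. We will see that any expression for it contains the $k$-cycle in two forms that Mil⁻ cannot identify.

**Proposition 5.1.** *The graph $\mathsf S$ has no Mil⁻-solution.*

*Proof.* **An invariant.** Define a predicate $\omega$ that is false on $0$, $1$ and actions, and satisfies
$$\begin{aligned}
\omega(e+f)&\iff\omega(e)\text{ or }\omega(f),\\
\omega(ef)&\iff\omega(e)\text{ or }\bigl(L(e)\cap k^*\ne\varnothing\text{ and }\omega(f)\bigr),\\
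\omega(e^*)&\iff\omega(e)\text{ or }\{k,kd\}\subseteq L(e).
\end{aligned}$$
The pair $(L,\omega)$ is compositional, and agrees on the two sides of each axiom of Mil⁻. For $e^*=1+ee^*$ this uses that $k\in L(e)$ implies $L(e)\cap k^*\ne\varnothing$. So $\omega$ is invariant under $\doteq$. It is false on expressions without $d$, and on products $t\cdot e$ with an action $t\neq k$.

Suppose that $x$ solves $\mathsf S$. Choose $g\doteq x_k$ with all positions reachable. By Lemma 3.7 and induction along paths, the labelling is a covering $P(g)\to\mathsf S$, and $x^g_p\doteq x_{\ell(p)}$ for all $p$. It suffices to find two $k$-positions on which $\omega(x^g_p)$ differs.

**The two parts.** Take $B_i,L_i,X_i,G_i$ from Lemma 4.2. For each cyclic set $C\subseteq L_i$ there are sets $M,H$ with $C\subseteq M\subseteq L_i$ such that:

- (i) for $v\in M$ we have $\mathrm{suc}(v)\subseteq M\cup H$, and $\mathrm{suc}(v)\subseteq M$ unless $H\subseteq\mathrm{suc}(v)$;
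- (ii) there are $v,v'\in C$ with $v'\in H\subseteq\mathrm{suc}(v)$.

To see this, take a bottom component over $C$ in a nested cover of $G_i$, and let $B$ be the body of its owner. Let $M$ be the image of $V_B$. Let $H$ be the image of $H_B$, with $\checkmark$ replaced by $X_i$. Then (i) is (3.1), and (ii) is Lemma 3.3(1).

Neither $L_i$ contains $C=\{b,d\}$. Otherwise we may assume $b\in H$, by (ii) and symmetry. None of $b,a,c$ has the successor $b$. So (i) puts the successors of $b$, and then those of $a$ and $c$, into $M$. This gives $M=V$, which is impossible.

Number the parts so that $d\in L_1\setminus L_2$ and $b\in L_2\setminus L_1$. Then $d\in X_2$. Hence a vertex of $L_2$ without the successor $d$ has all its successors in $L_2$. So if $L_2$ contains $a$ or $a'$, it contains $C=\{a,a'\}$. By (ii) there are two cases.

- If $a'\in H\subseteq\{a',k\}$, then (i) at $a'$ gives $b\in M$, and (i) at $b$ gives $d\in M$.
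- If $a\in H\subseteq\mathsf X$, then (i) at $a$ gives $k\in M$, and (i) at $k$ gives $d\in M$.

Both contradict $d\notin L_2$. Therefore $a,a'\in L_1$, and symmetrically $c,c'\in L_2$. From $c\in L_2$ we get $k\in L_2$.

An $a'$-position in $B_1$ is final in $B_1$, because $b\notin L_1$. So all labels of $H_{B_1}$ lie in $\mathsf X$. Likewise, all labels of $H_{B_2}$ lie in $\mathsf Y$.

**A position where $\omega$ fails.** Let $p$ be a $k$-position in $B_2$, and let $f_2$ be the subexpression corresponding to $B_2$. Then $x^g_p\doteq x^{f_2}_p\cdot x^g(H_{B_2})$. The first factor does not contain $d$, and no vertex of $H_{B_2}$ is labelled $k$. Hence $\omega(x^g_p)$ is false.

**A position where $\omega$ holds.** Neither $k$ nor $d$ is a label of $H_{B_1}$. So a bottom component $K$ of the restriction of $B_1$ to the labels $k,d$ is cyclic, contains both labels, and is closed under $k$- and $d$-successors in $P(g)$. Let $f^*$ be its owner within $B_1$.

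Each vertex of $K$ has a $b$-successor, which lies outside $B_1$. So each vertex of $K$ is final in $f$. As $d\notin\mathrm{suc}(d)$, it follows that $H_f$ contains no $d$-position.

By Lemma 3.3(1), $K$ contains an initial position $y$ of $f$. It is labelled $k$, and it has a $d$-successor in $K$ by an edge of $P(f)$. Both are final in $f$, so $k,kd\in L(f)$. Since $x^g_y\doteq x^f_y\cdot f^*\cdot x^g(H_{f^*})$ and $k\in L(x^f_y)$, we conclude that $\omega(x^g_y)$ holds. ∎

## 6 From the unsolvable graph to the lower bounds

Proposition 5.1 obstructs only proofs that pass through the bisimulation collapse. To exclude all other proofs, we build a nested graph $U$ that carries a control value which has no influence on behaviour. We show that a Mil⁻-solution cannot forget this value, because forgetting it would produce a solution of $\mathsf S$.

### 6.1 A nested graph with a control value

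Let $I=V\times\{1,2\}$. We first extend $\mathsf S$ to a graph $\mathsf S^+$, whose vertices are again their own labels. Its vertex set $V^+$ consists of the *base actions* $t,\bar t,j_t$ for $t\in V$, and of actions $\mathit{in}_i,\mathit{out}_i$ for $i\in I$. Let $J$ be the set of all $j_t$ and all $\mathit{in}_i$, and let $O_t=\{\bar t,\mathit{out}_{t,1},\mathit{out}_{t,2}\}$. Put
$$\begin{gathered}
\mathrm{suc}^+(t)=\mathrm{suc}^+(\mathit{out}_{t,s})=O_t,\qquad
\mathrm{suc}^+(j_t)=\mathrm{suc}^+(\mathit{in}_{t,s})=\{t\},\\
\mathrm{suc}^+(\bar t\,)=\begin{cases}\mathrm{suc}(t)&\text{if }t\in\{a,c\},\\ \mathrm{suc}(t)\cup J&\text{otherwise.}\end{cases}
\end{gathered}$$
From every vertex, every $t\in V$ can be reached by a nonempty base word of length at most $|V^+|$.

Write $[t]=t\,(\mathit{out}_{t,1}+\mathit{out}_{t,2})^*\,\bar t$ and $J_t=j_t+\mathit{in}_{t,1}+\mathit{in}_{t,2}$. Let $\alpha=([k](1+[d]))^*$ and $\beta=([k](1+[b]))^*$. Define
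$$\begin{gathered}
\rho_{a'}=[a'],\qquad\rho_d=[d]\alpha,\qquad\rho_k=[k](1+[d])\alpha,\qquad\rho_a=[a](\rho_{a'}+\rho_k),\\
\pi_{c'}=[c'],\qquad\pi_b=[b]\beta,\qquad\pi_c=[c]\bigl([c']+[k](1+[b])\beta\bigr),\\
\gamma=\Bigl(\pi_c+\sum_{t\in\{b,c,c'\}}J_t\pi_t\Bigr)^*\Bigl(\rho_a+\rho_d+\sum_{t\in\{a,a',d,k\}}J_t\rho_t\Bigr),\\
\rho_t=\pi_t\gamma\quad(t\in\{b,c,c'\}),\qquad
\rho=\rho_a+\rho_b+\rho_c+\sum_{t\in V}J_t\rho_t.
\end{gathered}$$
Let $(C,Z_C)=P(\rho)$. The initial labels of $\gamma$ are $\mathsf Y\cup J$, and those of $\rho$ are $\mathsf X\cup J$. Inspection of the expressions shows that the labelling maps $\mathrm{suc}_C(p)[Z_C]$ bijectively onto $\mathrm{suc}^+(\ell(p))$, for every position $p$. Also, every position reaches a final one by base actions. For each $v\in V^+$ fix a position $p_v$ with label $v$. Put
$$D=|V^+|+|V_C|+2,\qquad T=7D+|V^+|+2.$$

The graph $U$ consists of a *centre*, and of one *cell* for each $i\in I$.

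Cell $i=(t,s)$ is called a *$t$-cell*, and $i'=(t,3-s)$ is its *sibling*. It contains a *head* $\mathrm{hd}_i$ labelled $t$, an *entry vertex* labelled $\mathit{in}_i$, a *restart vertex* labelled $j_t$, and a copy $C_i$ of $C$. It also contains *timer vertices* $(v,n)$ labelled $v$, for $v\in V^+\setminus\{t\}$ and $1\le n\le T$.

The centre contains a copy $C_0$ of $C$ and, for each $i$, an *exit vertex* labelled $\mathit{out}_i$. The successors are as follows, for $i=(t,s)$.

- The entry and restart vertices of cell $i$ have the single successor $\mathrm{hd}_i$.
- The successors of $\mathrm{hd}_i$ are $(\bar t,1)$, $(\mathit{out}_{i'},1)$, and the exit vertex for $i$.
- A timer vertex $(v,n)$ has one successor for each $v'\in\mathrm{suc}^+(v)$. This is $\mathrm{hd}_i$ if $v'=t$. Otherwise it is $(v',n+1)$ if $n<T$, and $p_{v'}$ in $C_i$ if $n=T$.
- In $C_i$, replace $\checkmark$ by the copy of $Z_C$, with the restart vertex in place of the $j_t$-position.
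- The successors of the exit vertex for $i$ are the $p_v$ in $C_0$ with $v\in O_t$.
- In $C_0$, replace $\checkmark$ by the copy of $Z_C$, with the entry vertices in place of the $\mathit{in}$-positions.

This graph is nested. For a cell, chain the timer vertices in the order of $n$, then a loop around $C_i$ whose $\checkmark$ leads to the restart vertex, then the restart vertex, and then the head. Close this chain into a loop whose $\checkmark$ stands for the exit vertex. Then chain the entry vertices, these loops, the exit vertices and $C_0$, and close one last loop.

The labelling maps each successor set of $U$ bijectively onto the corresponding one of $\mathsf S^+$. So for a vertex $\sigma$ and a word $w$ there is at most one $w$-path after $\sigma$. If there is one, we call $w$ *readable* from $\sigma$, and write $\sigma w$ for its end. Two vertices are *parallel* if the same words are readable from them.

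The *control* $\mathrm{ctl}(\sigma)$ is $i$ in cell $i$, and $0$ in the centre. We will use only the following properties of the construction.

- **(U1)** The control changes only from $0$ to $i$, by $\mathit{in}_i$, and from $i$ to $0$. The latter happens exactly when $\mathit{out}_i$ is read at $\mathrm{hd}_i$.
- **(U2)** From every vertex of cell $i$, a base word of length at most $D$ leads to $\mathrm{hd}_i$. From every vertex of the centre, and for every $i$, a base word followed by $\mathit{in}_i$ leads into cell $i$.
- **(U3)** Let $i$ be a $t$-cell. A base word of length at most $T$ that is readable from $\mathrm{hd}_i$, and ends in $t$, leads back to $\mathrm{hd}_i$.

For (U2) at a timer vertex, follow a shortest base word to $t$. It arrives at the head or enters $C_i$. From $C_i$, go to a final position of $C$, and read $j_t\,t$.

**Lemma 6.1.** *Let $\sigma_1,\sigma_2$ be parallel, with different controls. For any two distinct cells, there is a word that leads $\sigma_1$ into the first and $\sigma_2$ into the second.*

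*Proof.* Think of two tokens that read the same word. If one is central, move it into a free cell by (U2). A token in cell $i$ can be moved to any free cell $l$ by reading a base word, $\mathit{out}_i$, a base word, and $\mathit{in}_l$. By (U1), the other token stays in its cell during these moves. As there are more than two cells, every placement can be reached. ∎

### 6.2 Coinductive proofs over Mil⁻ preserve the control

**Definition 6.2.** An expression $e$ *follows* $\sigma\in V_U$ if every $w$-derivative of $e$, including $e$ itself, does not terminate and has exactly the initial actions that are readable from $\sigma w$. It *tracks* $\sigma$ if, in addition, for all nonempty words $w,w'$,
$$e\xrightarrow{w}e',\quad e\xrightarrow{w'}e'',\quad e'\doteq e''\quad\Longrightarrow\quad\mathrm{ctl}(\sigma w)=\mathrm{ctl}(\sigma w').$$
A pointed graph *follows* $\sigma$ if the first condition holds for its initial set and for the successor sets at the ends of its $w$-paths. It *tracks* $\sigma$ if, in addition, $\mathrm{ctl}(\sigma w)$ is determined by the end $p$ of a nonempty $w$-path from the initial set. We then call this value the control of $p$, and call $(p,\sigma w)$ a *configuration*.

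By Lemma 3.7, if $e$ tracks $\sigma$, then so does every pointed graph that has $e$ as a Mil⁻-value. Our aim is the converse for nested graphs. We may assume that all vertices are reachable. Then (U1) gives:

> $(\ast)$ If a vertex $y$ has control $i\in I$ and is not labelled $\mathit{in}_i$, then all its predecessors have control $i$.

**Lemma 6.3.** *No pointed nested graph tracks two vertices with different controls.*

*Proof.* Suppose that one does. Each of its vertices then has a pair of controls. Consider the bottom components of its restriction to base actions. They are cyclic, and the pair is constant on each. Let $\mathcal K$ consist of those whose first control is an $a$-cell and whose second is a $c$-cell. This family is nonempty by Lemma 6.1. Take $K$ and $y$ from Lemma 3.3(2), and let $(i,l)$ be the pair on $K$.

Within $K$, move the first token to $\mathrm{hd}_i$, arriving at a vertex $r$. Then read $\mathit{out}_i$, move that token into the sibling $i'$, and continue by base actions into a member of $\mathcal K$. After $r$ the first control is never $i$. By $(\ast)$, the predecessor of $y$ provided by Lemma 3.3(2) must be $r$. As $r$ is labelled $a$, the base vertex $y$ is labelled $\bar a$.

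The same argument for the second token shows that $y$ is labelled $\bar c$, a contradiction. ∎

The next lemma finds a place where all returns to a head share a successor. Let $\Theta_t$ be the set of the four $\mathit{in}$- and $\mathit{out}$-actions of the $t$-cells.

**Lemma 6.4.** *Let $(N,Z)$ be nested and track a vertex of $U$. Let $\Delta\subseteq V^+\setminus\Theta_t$ contain all base actions. Let $(p,\sigma_1)$ be a configuration with $\sigma_1$ in a $t$-cell. Let $\sigma_2$ be parallel to $\sigma_1$, and not in a $t$-cell.*

*Then there are a word $w$ over $\Delta\cup\Theta_t$, a $w$-path after $p$ with end $p'$, and a vertex $y$ with label in $\Delta$, such that:*

1. *$\sigma_1w$ lies in a $t$-cell $i$, and $\sigma_2w$ does not lie in a $t$-cell;*
2. *if $w'\in\Delta^*$ satisfies $\sigma_1ww'=\mathrm{hd}_i$, and $\sigma_2ww'$ is not central, then every $w'$-path after $p'$ ends in a predecessor of $y$.*

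In the situation of (2), the label of $y$ lies in $O_t\cap\Delta$, so it is $\bar t$.

*Proof.* Restrict $N$ to the vertices with labels in $\Delta$. Let $\mathcal K$ consist of those bottom components of this restriction that contain the end of a $w$-path after $p$ in $N$, for some word $w$ over $\Delta\cup\Theta_t$ satisfying (1). These components are cyclic. The family is nonempty, since words over $\Delta$ satisfy (1).

Take $K$ and $y$ from Lemma 3.3(2), and let $w$ and $p'\in K$ witness that $K\in\mathcal K$. All vertices of $K$ have control $i$. By $(\ast)$, so do all predecessors of $y$.

A path as in (2) ends at some $r\in K$. Extend it by $\mathit{out}_i$, a base word and $\mathit{in}_{i'}$, which moves the first token into the sibling cell. The second token is in a cell that is not a $t$-cell, so it stays there. Continue by actions of $\Delta$ into a bottom component $K'$. Then $K'\in\mathcal K$. All vertices after $r$, and all vertices of $K'$, have control $0$ or $i'$. Hence $r$ is a predecessor of $y$. ∎

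**Lemma 6.5.** *If a pointed nested graph tracks $\sigma$, then so does each of its Mil⁻-values.*

*Proof.* Let $x$ be a Mil⁻-solution, and write $z_p=x(\mathrm{suc}(p))$. By Lemma 3.7 its value follows $\sigma$. If the value does not track $\sigma$, then there are configurations $(p,\sigma_1)$ and $(q,\sigma_2)$ with different controls and with $z_p\doteq z_q$. The vertices $\sigma_1,\sigma_2$ are parallel.

By Lemma 3.7 again, any path after $p$ can be matched by a path after $q$ with the same word and with Mil⁻-equal expressions $z$ at the ends, and conversely. Below we always extend the two paths together in this way. We will construct a Mil⁻-solution of $\mathsf S$.

**Step 1: fixing the first token.** By Lemma 6.1, put the first token into an $a$-cell and the second into a $c$-cell. Apply Lemma 6.4 with $\Delta_a=V^+\setminus\Theta_a$. This gives an $a$-cell $i_a$, a vertex $y_a$, and a new pair of configurations, which we call the *anchor*.

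**Step 2: moving the second token.** Do the following separately for each $t\ne a$, always starting from the anchor.

Move the second token into a $t$-cell by a word over $\Delta_a$. Apply Lemma 6.4 with the roles of the tokens exchanged, and with $\Delta$ the set of base actions. This gives a $t$-cell $i_t$ and a vertex $y_t$. Then move the first token to $\mathrm{hd}_{i_a}$ by a base word.

Everything read since the anchor lies in $\Delta_a$, and the second token is in a cell. By Step 1, the first path now ends in a predecessor of $y_a$. Extend it to $y_a$, which reads $\bar a$. Let $\tau_t$ be the vertex of $U$ that the second token has then reached.

Also put $\tau_a=\mathrm{hd}_{i_a}\bar a$, and abbreviate $\zeta_t=z_{y_t}$. Every $\tau_t$ lies in cell $i_t$ and is labelled $\bar a$. We claim, for all $t\in V$:

> $(\dagger)$ If $w$ is a base word with $\tau_tw=\mathrm{hd}_{i_t}$, then every $w$-derivative of $\zeta_a$ has a $\bar t$-derivative that is Mil⁻-equal to $\zeta_t$.

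For $t\ne a$, the second path constructed for $t$ ends at a vertex $q'$ with $z_{q'}\doteq\zeta_a$. The first token stays in its cell while base actions are read. By Lemma 6.4(2), all $w$-paths after $q'$ therefore end in predecessors of $y_t$. Now apply Lemma 3.7. For $t=a$, continue any one of the first paths from $y_a$. The second token stays in its cell, so Lemma 6.4(2) applies as obtained in Step 1.

**Step 3: using all seven cells at once.** By (U2), there is a base word $w_0$ of length at most $7D$ along which every $\tau_t$ passes through the head of its cell. For each $t$, choose a base word $w_t$ of length at most $|V^+|$ that ends in $t$ and can be read after $w_0$.

By (U3) and the choice of $T$, we have $\tau_tw_0w_t=\mathrm{hd}_{i_t}$. So by $(\dagger)$, the expression $\zeta_t$ is Mil⁻-equal to a $w_0w_t\bar t$-derivative of $\zeta_a$.

Let $t'\in\mathrm{suc}(t)$ in $\mathsf S$. Then (U3) also gives $\tau_{t'}w_0w_t\bar t\,t'=\mathrm{hd}_{i_{t'}}$. By $(\dagger)$ and Lemma 3.7, every $t'$-derivative of $\zeta_t$ has a $\overline{t'}$-derivative that is Mil⁻-equal to $\zeta_{t'}$.

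**Step 4: pruning.** Relabel with $\theta(t,\kappa)=t$ for $t\in V$, with $\theta(\bar t,\kappa)=1$ if $\kappa\doteq\zeta_t$, and with $\theta=0$ in all other cases.

The initial actions of $\zeta_t$ in $V$ are exactly the elements of $\mathrm{suc}(t)$. Expand $\zeta_t$ twice by the solution equations, and apply Lemma 3.8. After an action $t'$, only $\overline{t'}$-steps to the class of $\zeta_{t'}$ survive. By Step 3 there is always such a step. Hence
$$\zeta_t^{\langle1\rangle}\doteq\sum_{t'\in\mathrm{suc}(t)}t'\cdot\zeta_{t'}^{\langle1\rangle}.$$
So the expressions $t\cdot\zeta_t^{\langle1\rangle}$ form a Mil⁻-solution of $\mathsf S$. This contradicts Proposition 5.1. ∎

### 6.3 Optimality

The following reduction, proved in the Appendix, removes the dependence on the set of actions.

**Lemma 6.6.** *Let $e=f$ be a valid equation over actions $b_1,\dots,b_r$, such that $e$ and all its iterated derivatives have a transition. Substituting $a(1+a^i\cdot0)$ for $b_i$ gives a valid equation over one action. If this equation is provable in $\mathsf C_n$ or $\mathsf R_n$, or has a coinductive proof over $\mathsf C_n$, then the same holds for $e=f$.*

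**Theorem 6.7.** *Over every nonempty set of actions there is a valid equation that has no CLC-derivation of depth at most 2, and no cMil-derivation of depth at most 1. The bounds for cMil and CLC in Theorem 4.5 are therefore optimal.*

*Proof.* We first show that $=_{\mathsf C_1}$ preserves tracking. Suppose that $e=f$ has a coinductive proof over Mil⁻, and that $e$ tracks $\sigma$. Then the nested graph from Proposition 3.6 tracks $\sigma$, and by Lemma 6.5 so does $f$. Having a coinductive proof over Mil⁻ is a symmetric relation. It contains $\doteq$ and is closed under contexts, by Lemma 3.5(1). Its transitive closure is therefore $=_{\mathsf C_1}$.

Next, let $e$ track $\sigma$, and let $e$ be a $\mathsf C_1$-value of $(N,Z)$. We claim that $(N,Z)$ tracks $\sigma$. It follows $\sigma$ by Lemma 3.7. Suppose that a $w$-path and a $w'$-path have the same end. Then $e$ has a $w$-derivative $e'$ and a $w'$-derivative $e''$ with $e'=_{\mathsf C_1}e''$. These track $\sigma w$ and $\sigma w'$, respectively. So $e'$, and with it $P(e')$, tracks both. By Lemma 6.3 the two controls are equal.

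Now let $u$ be a Mil⁻-solution of $U$, which exists by Lemma 3.5(2). For $s=1,2$ put
$$\sigma_s=\mathrm{hd}_{(a,s)},\qquad e_s=u(\mathrm{suc}(\sigma_s)).$$
The pointed graph $(U,\mathrm{suc}(\sigma_s))$ tracks $\sigma_s$, and hence so does $e_s$, by Lemma 6.5. Both heads are labelled $a$. So $e_1$ and $e_2$ have the same deterministic behaviour, and $e_1=e_2$ is valid.

A coinductive proof of $e_1=e_2$ over $\mathsf C_1$ would give a pointed nested graph that tracks both $\sigma_1$ and $\sigma_2$. Lemma 6.3 excludes this. In particular the equation is not provable in $\mathsf C_1$, since otherwise both sides would be $\mathsf C_1$-values of $P(e_1)$. Lemmas 6.6 and 2.2 complete the proof. ∎

## 7 Nesting of the fixed-point rule in Milner's system

In this section we show that the bounded normal form has no counterpart in Mil.

Let $Q$ be a finite tree with at least two edges, and regard its edges as distinct actions. An edge acts on the vertices by exchanging its two ends. We write $qw$ for the image of $q$ under a word $w$ of edges. A *$Q$-path* is a path from the initial set whose labels are edges of $Q$.

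A pointed graph *records* $q$ in $Q$ if two conditions hold:

- every $Q$-path, including the empty one, can be extended by every edge of $Q$;
- the end $p$ of a nonempty $Q$-path with word $w$ determines $qw$, which we call the *state* of $p$.

An expression records $q$ if its position graph does.

The positions of $\mathrm{cont}_e(p)$ are copies of positions of $e$. Mapping copies to originals sends the initial set onto $\mathrm{suc}(p)$, and successor sets onto successor sets. Therefore:

> $(\ddagger)$ If $e$ records $q$, and $p$ ends a $Q$-path with word $w$, then $\mathrm{cont}_e(p)$ records $qw$.

**Lemma 7.1.** *No expression records two different vertices of $Q$.*

*Proof.* Otherwise, restrict the position graph to the ends of $Q$-paths. Each vertex $p$ then has a pair $\delta(p)$ of distinct states. Let $\mathcal K$ consist of the cyclic sets whose vertices all carry one label, which moves their pairs. Repeating an edge that moves $\delta(p)$ leads from $p$ into such a set.

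Take $y$ from Lemma 3.3(2), and let $a$ be its label. All predecessors of $y$ have the pair $\delta(y)a\ne\delta(y)$. At least two edges of $Q$ touch the two states of $y$. So some edge $b\ne a$ moves $\delta(y)$, and then $\delta(y)b\ne\delta(y)a$.

Repeating $b$ leads from $y$ into a member of $\mathcal K$, and meets only the pairs $\delta(y)$ and $\delta(y)b$. So it meets no predecessor of $y$, a contradiction. ∎

**Lemma 7.2.** *Let $Q$ be a complete binary tree of height at least $n+1$. If $e$ records $q$ in $Q$ and $e=_{\mathsf R_n}e'$, then $e'$ records $q$ in $Q$.*

*Proof.* We use induction on $n$. It suffices to consider one application of an axiom of $\mathsf R_n$ in a context. The first condition of recording is preserved by soundness.

**Axioms of Mil⁻.** Apart from three axioms, these do not change the reachable part of the position graph. The exceptions are $e+e=e$, $\;eg+fg=(e+f)g$ and $1+ee^*=e^*$. For these, the graph of the larger side covers that of the smaller side, and so recording passes from the smaller side to the larger. The covering identifies only positions whose continuations agree up to this same duplication in enclosing stars, and up to bracketing. In particular, two identified positions of the larger side have the same continuation up to bracketing. By $(\ddagger)$ and Lemma 7.1 they have the same state whenever both end $Q$-paths. So recording also passes to the smaller side.

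**Conclusions of RSP\*.** Let $n\ge1$ and $h=_{\mathsf R_{n-1}}fh+g$, where $f$ does not terminate. Let $E$ contain a distinguished occurrence of $f^*g$, and let $E'$ result from replacing it by $h$.

For a position $p$ of $E$, rebracket $\mathrm{cont}_E(p)$ so that every copy of the distinguished $f^*$ is part of a copy of $f^*g$. Let $z_p$ result from replacing these copies by $h$. Then the expressions $\ell(p)z_p$ form an $\mathsf R_{n-1}$-solution of $P(E)$ with value $E'$. Indeed, for the empty context this is the family given by $x^f_p\,h$ on $f$ and by $x^g_p$ on $g$, which is a solution by the premise. Lemma 3.5(1) extends it through the context.

Suppose that $E'$ records $q$, and that $p$ ends a $Q$-path of $E$ with word $w$. By Lemma 3.7, $z_p$ is $\mathsf R_{n-1}$-equal to the continuation at the end of a $w$-path of $E'$. By $(\ddagger)$ and the induction hypothesis, $z_p$ records $qw$. By Lemma 7.1, $p$ determines $qw$. So $E$ records $q$.

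Conversely, suppose that $E$ records $q$, but $E'$ does not. By Lemma 3.7, there are ends $p,p'$ of $Q$-paths of $E$ that have different states and satisfy $z_p=_{\mathsf R_{n-1}}z_{p'}$. The two paths can be extended by any common word of edges so that this remains true.

Assume that some initial position $y$ of the distinguished occurrence is labelled by an edge of $Q$. Then all predecessors of $y$ that end $Q$-paths have one and the same state $q_0$. If there is no such $y$, choose $q_0$ arbitrarily. One of the two subtrees below the root of $Q$, say $Q'$, does not contain $q_0$. The edges of $Q$ generate the full symmetric group on its vertices. So we may assume that the states of $p$ and $p'$ both lie in $Q'$.

No $Q'$-path of $\mathrm{cont}_E(p)$ enters a distinguished copy of $f^*g$, because just before entering it the state would have to be $q_0$. Now $h$ and $f^*g$ agree on initial actions and on termination. Hence $z_p$ and $\mathrm{cont}_E(p)$ have the same $Q'$-paths. By $(\ddagger)$, $z_p$ records the state of $p$ in $Q'$, and likewise for $p'$.

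The tree $Q'$ has height at least $n$. By the induction hypothesis, $z_p$ records both states in $Q'$. This contradicts Lemma 7.1. ∎

**Theorem 7.3.** *Let $m\ge2$, and let the set of actions be nonempty. Every valid equation of star height at most $m$ is derivable in Mil with depth at most $2m$. Some such equation needs depth at least $m-1$ in Mil, although it has a single coinductive proof over Mil⁻.*

*Proof.* The upper bound is part of Theorem 4.5. Let $Q$ be the complete binary tree of height $m-1$, and let $a_u$ be the edge between $u$ and its parent. Define
$$F_v=\sum_{a\text{ not incident with }v}a\;+\sum_{u\text{ a child of }v}a_u\,F_u^*\,a_u,\qquad
e=F_{\mathrm{root}}^*\cdot0,\qquad f=\Bigl(\sum_aa\Bigr)^*\cdot0,$$
where $a$ ranges over the edges. The expression $e$ has star height $m$, and it records the root. The expression $f$ does not: for an edge $a$ at the root, the words $a$ and $aa$ end at the same position. By Lemma 7.2, $e=f$ is not provable in $\mathsf R_{m-2}$.

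On the other hand, $p\mapsto\ell(p)f$ is a Mil⁻-solution of $P(e)$ with value $f$. So $e=f$ has a coinductive proof over Mil⁻.

The substitution of Lemma 6.6 preserves star height. It also preserves the existence of this coinductive proof, by Proposition 3.6. So one action suffices. ∎

## 8 Conclusion

The systems Mil, cMil and CLC have the same theorems [5], namely the valid equations [6]. We have compared the depths that their derivations require, with the following results.

- In cMil, the least depth that suffices for all valid equations is exactly 2.
- In CLC, it is exactly 3.
- In Mil, no depth suffices, and the worst case is linear in the star height.

The proofs also locate the source of the additional layer. By Lemma 4.1 it is not needed when every state can reach termination. It arises in non-terminating components, where the two parts of Lemma 4.2 overlap.

For Mil our bounds leave a factor of about two open.

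▷ What is the exact depth needed in Mil for valid equations of star height $m$?

## A Appendix: Supplements

### A.1 Proofs in Section 3

We speak of a solution or value *with exit $z$* if $x_\checkmark=z$ is used in place of $x_\checkmark=1$. The following facts hold over any theory $\mathcal S$. The first follows by right multiplication, and the others by taking the given families together.

- **(V1)** If $e$ is a value with exit $z$, then $eg$ is a value with exit $zg$.
- **(V2)** If $e,e'$ are values of $P,P'$ with exit $z$, then $e+e'$ is a value of $P+P'$ with exit $z$.
- **(V3)** If $e$ is a value of $P$ with exit $e'$, and $e'$ is a value of $P'$ with exit $z$, then $e$ is a value of $P\cdot P'$ with exit $z$.
- **(V4)** If $e'$ is a value of $(G,Z\setminus\{\checkmark\})$ with exit $e$, and $e=_{\mathcal S}e'+z$, then $e$ is a value of $(G,Z)^*$ with exit $z$.

*Proof of Lemma 3.5.* (1) Sums and products are covered by (V1)–(V3). Let $e=_{\mathcal S}x(Z)$ and $e_0=x(Z\setminus\{\checkmark\})$. The two star axioms give $e^*=_{\mathcal S}e_0e^*+1$, so (V1) and (V4) apply. Thus a product multiplies the solution of its left factor by the right factor, and a star multiplies the solution of its body by the star. The three identities follow by induction on $e$.

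(2) Define a solution $u$ by induction. For a single vertex take its label. In $G\rhd_XG'$, keep the solution $u'$ of $G'$, and multiply the solution of $G$ by $u'(X)$. In $G[X]$, multiply the solution $u'$ of $G$ by $u'(X\setminus\{\checkmark\})^*\cdot u'(X\cap\{\checkmark\})$.

We show by induction that an $\mathsf R_n$-solution $x$ with exit $z$ satisfies $x_v=u_vz$ in $\mathsf R_{n+m}$. For a chain, apply the hypothesis to $G'$ with exit $z$, and to $G$ with exit $x(X)$. For a loop, the hypothesis gives $x_v=u'_v\,x(X)$ in $\mathsf R_{n+m-1}$. Hence that theory proves
$$x(X)=u'(X\setminus\{\checkmark\})\,x(X)+u'(X\cap\{\checkmark\})\,z.$$
The first coefficient does not terminate, so one instance of RSP\* finishes the proof.

(3) By induction on $f$, if $L(f)=\varnothing$ then $fg\doteq f$. Remove all such factors $g$. Afterwards every left factor has a nonempty language, and so every position is reachable. ∎

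*Proof of Proposition 3.6.* **From a nested graph to a coinductive proof.** We may assume that the labels are actions. Otherwise replace each vertex $v$ by $P(\ell(v))$, and each occurrence of $v$ in a set by the initial set of $P(\ell(v))$. A solution $x$ transfers by giving a position $r$ of $\ell(v)$ the expression $x^{\ell(v)}_r\cdot x(\mathrm{suc}(v))$.

Given $(N,Z)$, we build a 1-chart from a root, the vertices of $N$, and one *loop vertex* for each loop. An *option* is either termination or a pair of a label and a target. For a set $F$ of options, let $\mathrm{opt}(X,F)$ consist of the pairs $(\ell(v),v)$ for the vertices $v\in X$, together with $F$ if $\checkmark\in X$. We pass sets of options down the construction.

- The whole graph receives the set $F$ consisting of termination only. The root has the options $\mathrm{opt}(Z,F)$.
- If $G\rhd_XG'$ receives $F$, then $G'$ receives $F$, and $G$ receives $\mathrm{opt}(X,F)$.
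- If $G[X]$ receives $F$, then its loop vertex $l$ has the options $\mathrm{opt}(X,F)$, and $G$ receives $\{(1,l)\}$. The transitions from $l$ into $X$ are its entries.
- A single vertex has the options that it receives.

Discard what is unreachable. Let $x$ be a solution of $N$. Assign $x(Z)$ to the root, $x(\mathrm{suc}(v))$ to $v$, and $x(H_B)$ to the loop vertex with body $B$. By induction from the top, the options received by a block $B$ sum provably to $x(H_B)$. So this is a provable solution of the 1-chart. Its root value may be replaced by any provably equal expression.

Order the vertices as in the construction, with the root first, and with each loop vertex directly after its body. All transitions other than entries go to the right, so the 1-chart is weakly guarded. The rightmost vertex of any cycle is a loop vertex, and the cycle leaves it by an entry.

Process the loop vertices from left to right. Suppose that the current one, $l$, is the rightmost vertex of a remaining cycle. Its body has no cycles left, has no termination, and can be left only through $l$. So the entries of $l$ generate a loop sub-1-chart, which we eliminate. In the end no cycle remains. The elimination is layered, since every loop vertex is processed after those in its body.

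**From a coinductive proof to a nested graph.** We construct an expression $g$, depending only on the 1-chart, such that the root value of every solution $s$ is a value of $P(g)$.

Along the elimination we maintain a non-terminating expression $\lambda_v$ for each vertex, initially $0$. The invariant is that $P(\lambda_v)$ has a value $y_v$ with exit $s(v)$ such that
$$s(v)=_{\mathcal S}y_v+o(v)+\sum_{v\xrightarrow{\alpha}v'}\alpha\,s(v'),$$
where the sum ranges over the remaining transitions.

Consider the elimination of a loop at $v$. Its other vertices do not terminate, and form an acyclic graph. So we can define $t_v=1$ and, for the other vertices $w$ of the loop,
$$t_w=\lambda_w^*\sum_{w\xrightarrow{\alpha}w'}\alpha\,t_{w'}.$$
By (V2)–(V4), $s(w)$ is a value of $P(t_w)$ with exit $s(v)$. Add $\alpha\,t_w$ to $\lambda_v$ for each entry $v\xrightarrow{\alpha}w$. None of these summands terminates, as there is no cycle of 1-transitions. This restores the invariant.

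When no cycle remains, define $g_v=\lambda_v^*\bigl(o(v)+\sum_{v\xrightarrow{\alpha}v'}\alpha\,g_{v'}\bigr)$. Again by (V2)–(V4), $s(v)$ is a value of $P(g_v)$. Take $g=g_v$ at the root. ∎

*Proof of Lemma 3.7.* Say that an equation *transfers* if its sides agree on termination, and every $a$-derivative of either side is $\mathcal S$-equal to an $a$-derivative of the other. By the transition rules, the axioms of Mil⁻ transfer, and the rules of equational logic preserve this property of provable equations. So only the added axioms need checking. We use induction on $n$.

An axiom of $\mathsf C_{n+1}$ has sides that are $\mathsf C_n$-equal to $x(Z)$ and $x'(Z)$, for two $\mathsf C_n$-solutions of a nested graph. Both sides terminate exactly if $\checkmark\in Z$. Up to $\mathsf C_n$, their $a$-derivatives are $x(\mathrm{suc}(p))$ and $x'(\mathrm{suc}(p))$, for the $a$-vertices $p\in Z$. These are equal in $\mathsf C_{n+1}$ by Proposition 3.6.

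For an axiom $h=f^*g$ of $\mathsf R_{n+1}$, both sides terminate exactly if $g$ does. Up to $\mathsf R_n$, the derivatives of $h$ are the expressions $f'h$ and $g'$, where $f'$ and $g'$ are derivatives of $f$ and $g$. Those of $f^*g$ are the corresponding expressions $f'f^*g$ and $g'$. These match in $\mathsf R_{n+1}$.

The consequence follows by induction on $w$. ∎

*Proof of Lemma 3.8.* The expression $e^{\langle\kappa\rangle}$ depends only on the class of $\kappa$. Hence relabelling turns each instance of an axiom of Mil⁻ into an instance of the same axiom. The first statement follows by induction on derivations, for all $\kappa$ simultaneously.

For the second statement we also use induction on $n$. All provable equations are valid by Lemma 3.7, so the context rule is handled as before.

A valid premise $h=fh+g$ becomes $h^{\langle\kappa\rangle}=f^{\langle h\kappa\rangle}h^{\langle\kappa\rangle}+g^{\langle\kappa\rangle}$, and the coefficient still does not terminate. As $h\kappa$ is bisimilar to $f^*g\kappa$, the rule RSP\* yields the relabelled conclusion.

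Let $x,x'$ be $\mathsf C_n$-solutions of a nested graph. Then $x(\mathrm{suc}(v))$ and $x'(\mathrm{suc}(v))$ are equal in $\mathsf C_{n+1}$, and hence bisimilar. Give $v$ the label $\theta(\ell(v),x(\mathrm{suc}(v))\,\kappa)$, and delete $v$ if this is $0$. The result is nested. Both relabelled families are $\mathsf C_n$-solutions of it, because their expressions at deleted vertices are provably $0$. ∎

### A.2 Proofs in Section 6

*Proof of Lemma 6.6.* Write $\tilde e$ for the result of the substitution. Derivations in Mil are closed under substitution of non-terminating expressions for actions. So $\tilde e=\tilde f$ is valid by Theorem 4.5. By Lemma 3.5(3), we may assume that all positions of $e$ and $f$ are reachable.

Let $\theta(a,\kappa)=b_i$ if $\kappa$ has an infinite run, and $i$ is the unique number in $\{1,\dots,r\}$ such that some one-step derivative of $\kappa$ is bisimilar to $a^{i-1}\cdot0$. Let $\theta$ be $0$ in all other cases. This function is invariant under bisimilarity.

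Consider the code $a(1+a^i\cdot0)$ of an occurrence of $b_i$. The continuation of its first action has a derivative bisimilar to $a^{i-1}\cdot0$. By the assumption on $e$ and $f$, it has further derivatives, and all of those have infinite runs. So this action is relabelled to $b_i$. The other actions of the code have continuations without infinite runs, and are relabelled to $0$.

Hence $\tilde e^{\langle1\rangle}\doteq e$ and $\tilde f^{\langle1\rangle}\doteq f$. Now apply Lemma 3.8. ∎
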